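\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem*{teo}{Theorem}

\begin{document}

\title[A counterexample to the Aharoni-Berger-Ziv conjecture]{A torus and a sixteen-vertex counterexample to the Aharoni-Berger-Ziv conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aharoni, Berger and Ziv conjectured that their recursive lower bound $\psi(G)$ always equals the connectivity of the independence complex $I_G$. This was disproved by Barmak using undecidability, and by Adamaszek and Barmak using acyclic complexes which are not simply connected. We give an elementary disproof: one vertex added to the cube of the $15$-cycle yields a counterexample that can be checked by hand.
\end{abstract}

\subjclass[2020]{05C69, 05E45, 57M05.}

\keywords{Independence complexes, connectivity, powers of cycles, torus.}

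\maketitle

Let $e$ be an edge of a finite simple graph $G$. Deleting $e$ gives a graph $G-e$, and deleting both ends of $e$ together with all their neighbors gives a graph $G\smallsetminus e$. Put $\psi(\emptyset)=-2$, put $\psi(G)=+\infty$ when $G$ has vertices but no edges, and otherwise put
\[
\psi(G)=\max_{e\in E(G)}\ \min\{\psi(G-e),\ \psi(G\smallsetminus e)+1\}.
\]

The non-empty independent sets of $G$ form its \textit{independence complex} $I_G$. Building on work of Meshulam \cite{Mes}, Aharoni, Berger and Ziv observed that $I_G$ is $\psi(G)$-connected, and conjectured that $\psi(G)$ is its exact connectivity \cite[Theorem 2.3 and Conjecture 2.4]{Aha}. Thus a non-contractible $I_G$ would never be $(\psi(G)+1)$-connected. Kawamura confirmed the conjecture for chordal graphs \cite{Kaw}. Barmak \cite{Bar} refuted it, without producing a graph, from the undecidability of simple connectivity, which rests on the Adian-Rabin Theorem. Adamaszek and Barmak \cite[Proposition 5]{AB} then constructed counterexamples with any finite value $\psi\geq 1$; see \cite{Tay} for a hypergraph version. Their method is to suspend a complex built from an acyclic one with non-trivial fundamental group, and to combine the bound above, the behavior of $\psi$ on disjoint unions and the Hurewicz Theorem.

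The proof below needs none of these results. It bounds $\psi$ from the definition, and its main topological ingredient is that a torus becomes simply connected when disks are attached along a meridian and a longitude. We look for a graph in which every choice of the first edge $e$ is already a bad one, by analogy with the contractible complexes that admit no elementary collapse or no anticollapse (see \cite{LN}). We start from a power of a cycle; the independence complexes of such graphs were studied by Adamaszek \cite{Ada}.

\begin{teo}
Let $G$ be the graph on $\mathbb{Z}_{15}\cup\{w\}$ in which two residues are adjacent when they differ by $\pm1$, $\pm2$ or $\pm3$, and $w$ is adjacent to the residues outside $P=\{0,3,6,9,12\}$. Then $\psi(G)\leq 0$, while $I_G$ is simply connected and not contractible. Hence the Aharoni-Berger-Ziv Conjecture is false.
\end{teo}

We first bound $\psi(G)$. If a graph $H$ has at least two vertices and one of them, $z$, is adjacent to all the others, then $\psi(H)\leq -1$. Indeed, for an edge $e$ containing $z$ we have $H\smallsetminus e=\emptyset$, and for any other edge $\psi(H-e)\leq -1$ by induction on the number of edges. This applies to $H=G\smallsetminus e$ for every edge $e$ of $G$:
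\begin{itemize}
\item If $e=\{a,a+d\}$ with $d\in\{1,2,3\}$, the residues that remain are $a+d+4,\ldots,a+11$, and $z=a+8$ is adjacent to all the others. If $w$ also remains, then $a\in P$, so $z\notin P$ and $z$ is adjacent to $w$ too.
\item If $e=\{a,w\}$, what remains is $P\cap\{a+4,\ldots,a+11\}$. Since $a\notin P$, this set has the form $\{z-3,z,z+3\}$.
\end{itemize}
Therefore $\psi(G)\leq \max_e \psi(G\smallsetminus e)+1\leq 0$.

To study $I_G$, identify opposite sides of the following rectangle.
\[
\xymatrix@R=1.3pc@C=1.6pc{
0 \ar@{-}[r]\ar@{-}[d]\ar@{-}[dr] &
6 \ar@{-}[r]\ar@{-}[d]\ar@{-}[dr] &
12 \ar@{-}[r]\ar@{-}[d]\ar@{-}[dr] &
3 \ar@{-}[r]\ar@{-}[d]\ar@{-}[dr] &
9 \ar@{-}[r]\ar@{-}[d]\ar@{-}[dr] &
0 \ar@{-}[d] \\
5 \ar@{-}[r]\ar@{-}[d]\ar@{-}[dr] &
11 \ar@{-}[r]\ar@{-}[d]\ar@{-}[dr] &
2 \ar@{-}[r]\ar@{-}[d]\ar@{-}[dr] &
8 \ar@{-}[r]\ar@{-}[d]\ar@{-}[dr] &
14 \ar@{-}[r]\ar@{-}[d]\ar@{-}[dr] &
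5 \ar@{-}[d] \\
10 \ar@{-}[r]\ar@{-}[d]\ar@{-}[dr] &
1 \ar@{-}[r]\ar@{-}[d]\ar@{-}[dr] &
7 \ar@{-}[r]\ar@{-}[d]\ar@{-}[dr] &
13 \ar@{-}[r]\ar@{-}[d]\ar@{-}[dr] &
4 \ar@{-}[r]\ar@{-}[d]\ar@{-}[dr] &
10 \ar@{-}[d] \\
0 \ar@{-}[r] & 6 \ar@{-}[r] & 12 \ar@{-}[r] & 3 \ar@{-}[r] & 9 \ar@{-}[r] & 0
}
\]
We obtain a triangulated torus $T$ with vertex set $\mathbb{Z}_{15}$. Its edges are exactly the pairs that differ by $\pm4$, $\pm5$ or $\pm6$, so $T$ is a subcomplex of $I_G$. The group $\pi_1(T)$ is generated by the left column and the top row. In $I_G$ the column bounds the triangle $\{0,5,10\}$, and the row, whose vertices lie in $P$, bounds a cone with apex $w$. The union $L$ of $T$ and these two disks is therefore simply connected. It contains all the vertices of $I_G$, and all the edges except those of the form $\{a,a+8\}$. Such an edge can be pushed across the triangle $\{a,a+4,a+8\}\in I_G$ onto the other two sides, which lie in $T$. So every edge loop of $I_G$ is homotopic to a loop in $L$, and $I_G$ is simply connected.

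Finally, an independent set contains at most three residues, since $4\cdot 4>15$, and at most two if it contains $w$, since $3\cdot 6>15$. Thus $I_G$ has dimension $2$, and the sum of the triangles of $T$ is a cycle modulo $2$ which cannot be a boundary. Hence $I_G$ is not contractible. \qed

\end{document}
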